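\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage,hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\textsc{Discriminants of Weight One Jacobi Forms\\ and Umbral Moonshine}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cheng, Duncan and Harvey proved that, with two exceptions, no non-zero holomorphic Jacobi form of weight one transforms like one of the mock Jacobi forms of umbral moonshine. We give a short proof that needs no character theory and no computer. One Gauss sum calculation shows that the level of a weight one Jacobi form restricts the quadratic fields generated by the discriminants in its Fourier expansion. At the umbral levels only $\QQ(\sqrt{-1})$ and $\QQ(\sqrt{-3})$ remain, and elementary congruences deal with these.
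\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Each of the $23$ Niemeier root systems $X$ determines a finite group $G^X$, and umbral moonshine \cite{UM,MUM} assigns to each $g\in G^X$ a mock Jacobi form $\phi^X_g$ of weight one. The polar part of $\phi^X_g$ can determine it only if no non-zero holomorphic Jacobi form obeys the same transformation law. The main theorem of Cheng--Duncan--Harvey \cite{CDH} says that there is no such form, except at two conjugacy classes for $X=A_8^3$. It is the basis of their description of the umbral McKay--Thompson series by Rademacher sums. Our purpose is to give a simpler proof of it.

We begin with notation. Put $e(x):=e^{2\pi ix}$, and put $q:=e(\tau)$ and $y:=e(z)$ for $(\tau,z)\in\HH\times\CC$. Given a positive integer $m$, let $\SL_2(\ZZ)$ act from the right on functions of $(\tau,z)$ by
\begin{gather}
\left(\xi|\sm abcd\right)(\tau,z):=\frac1{c\tau+d}\,e\left(-\frac{mcz^2}{c\tau+d}\right)\xi\left(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\right).
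\end{gather}
The space $J_{1,m}(N)$ of holomorphic Jacobi forms of weight $1$, index $m$ and level $N$ consists of the $\Gamma_0(N)$-invariant functions
\begin{gather}\label{eqn:thetadec}
\xi(\tau,z)=\sum_{r\bmod 2m}h_r(\tau)\theta_{m,r}(\tau,z),\qquad
\theta_{m,r}(\tau,z):=\sum_{j\equiv r\bmod 2m}q^{j^2/4m}y^j,
\end{gather}
in which the $h_r$ are holomorphic on $\HH$ and, in weight $\frac12$, at all cusps. Such a form has an expansion $\xi=\sum c(n,r)q^ny^r$ over the integers $n,r$ whose \emph{discriminant} $r^2-4mn$ is not positive.

Skoruppa \cite{Sko85} showed that $J_{1,m}(1)=\{0\}$ for every $m$. His method, developed further in \cite{Sko08}, uses the Serre--Stark theorem \cite{SS} to identify weight one Jacobi forms with invariants of Weil representations, and then factors these representations into their $p$-parts. Ibukiyama--Skoruppa \cite{IS} applied it to square-free levels coprime to the index (see \S1 of \cite{CDH} for the corrected statement). The proof in \cite{CDH} takes the same route. It compares irreducible constituents of Weil representations and of induced representations, uses computer calculations with character tables, including that of a double cover of $\SL_2(\ZZ/64\ZZ)$, and treats $J_{1,3}(144)$, $J_{1,6}(36)$ and $J_{1,30}(36)$ by separate arguments. More recently Li--Wang \cite{LW} computed the local invariants explicitly, in a sequence of seventeen lemmas, and deduced optimal vanishing criteria and dimension formulas.

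We also start from the Serre--Stark theorem, but we do not factor the Weil representation, decompose it into irreducibles, or compute its invariants. A weight one form is a sum of binary theta series, each belonging to an imaginary quadratic field. We show that the discriminant of this field divides the common denominator of the inner products between the vectors that occur at the cusps $\infty$ and $0$. The two-square identity turns this into a divisibility condition on the level (Theorem \ref{thm:disc}), which leaves only two fields to consider.

Several of the ingredients come from earlier work. Lemma \ref{lem:theta} is a coarse version of Skoruppa's reduction (cf.\ Theorem 8 of \cite{Sko08}). The calculation in Lemma \ref{lem:gauss} adapts the classical determination of the character of a theta series by Galois conjugation of a Gauss sum (cf.\ \cite{Hec,Sch}), and similar words in the generators of $\SL_2(\ZZ)$ are used in \S4 of \cite{LW}. Our last step is a comparison of exponents, in the spirit of \S3.2 of \cite{CDH}. We prove what we need of all three. Apart from textbook facts, we quote only the Serre--Stark theorem and the list of umbral levels.

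In \S\ref{sec:um} we record the three properties of the umbral levels that we use. The main result is stated and proved in \S\ref{sec:wt1}. The levels themselves are listed in \S\ref{sec:levels}.

\section{Umbral Moonshine}\label{sec:um}

Let $X$ be a Niemeier root system, and let $m=m^X$ be the common Coxeter number of its simple components. The group $G^X$ is the automorphism group of the corresponding Niemeier lattice modulo the Weyl group of $X$. If $(H^X_{g,r})$ is the McKay--Thompson series attached to $g\in G^X$ (see \cite{MUM,DGO}) then $\phi^X_g:=\sum_{r\bmod 2m}H^X_{g,r}\theta_{m,r}$. Call the pair $(X,g)$ \emph{exceptional} if $X=A_8^3$ and the order of $g$ is divisible by $3$.

The multiplier system of $\phi^X_g$ is trivial on $\Gamma_0(N_g)$, for integers $N_g$ that are tabulated in Appendix A of \cite{CDH} and summarized in Table \ref{tab:levels} below. So a holomorphic Jacobi form of weight $1$ and index $m$ that has the level and multiplier system of $\phi^X_g$ belongs to $J_{1,m}(N_g)$. The table shows that if $(X,g)$ is not exceptional then $m$ and $N=N_g$ have the following properties.
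\begin{itemize}
\item[(U1)] $N$ is not divisible by $64$, by $27$, or by the square of a prime greater than $3$.
\item[(U2)] If $9\mid N$ and $3\mid m$ then $m\mid 30$.
\item[(U3)] If $32\mid N$ then $m\mid 12$.
\end{itemize}

\section{Weight One Jacobi Forms}\label{sec:wt1}

The main result is Theorem 3.1 of \cite{CDH}, which we prove in the following form.

\begin{thm}\label{thm:main}
If $m$ and $N$ satisfy {\rm(U1)--(U3)} then $J_{1,m}(N)=\{0\}$. In particular, if $(X,g)$ is not exceptional then zero is the only holomorphic Jacobi form of weight $1$ and index $m^X$ that has the level and multiplier system of $\phi^X_g$.
\end{thm}

We deduce it from a statement that holds for every index and level. Write $v_p$ for the $p$-adic valuation on $\QQ$.

\begin{thm}\label{thm:disc}
Let $\xi=\sum c(n,r)q^ny^r$ be a non-zero element of $J_{1,m}(N)$. Then $c(n,r)\neq0$ for some $(n,r)$ with $r^2<4mn$. For any such $(n,r)$ let $\Delta$ be the discriminant of the field $\QQ(\sqrt{r^2-4mn})$. Then every prime $p\mid\Delta$ satisfies
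\begin{gather}\label{eqn:disc}
v_p(N)\geq 3v_p(\Delta)-1,
\end{gather}
and the inequality is strict if $p\nmid m$.
\end{thm}

Theorem \ref{thm:disc} also yields the vanishing assertions of Theorems 1.1 and 1.2 of \cite{LW}, although we will not need them.

\begin{cor}[Li--Wang]
The space $J_{1,m}(N)$ vanishes if $N$ is divisible neither by $32$ nor by the square of a prime $p\equiv3\bmod4$. It also vanishes if $(m,N)=1$ and $N$ is divisible neither by $64$ nor by the cube of such a prime.
\end{cor}
\begin{proof}
A negative fundamental discriminant is divisible by $4$ or by a prime $p\equiv 3\bmod 4$. Apply Theorem \ref{thm:disc} at $2$ or at $p$, accordingly.
\end{proof}

In \S\ref{sec:theta} we express weight one forms by theta series. We prove Theorem \ref{thm:disc} in \S\ref{sec:disc}, and Theorem \ref{thm:main} in \S\ref{sec:proof}. The integers $m$ and $N$ are fixed throughout.

\subsection{Theta Series}\label{sec:theta}

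For a positive integer $k$, and for $x=(r,s)$ and $x'=(r',s')$ in $\ZZ^2$, set
\begin{gather}
Q(x):=\frac{r^2}{4m}+\frac{s^2}{4k},\qquad
B(x,x'):=Q(x+x')-Q(x)-Q(x')=\frac{rr'}{2m}+\frac{ss'}{2k}.
\end{gather}
Modulo $\ZZ$ these depend only on the classes of $x$ and $x'$ in $A:=\ZZ/2m\ZZ\times\ZZ/2k\ZZ$. Let $V_k$ be the space of functions $f:\ZZ^2\to\CC$ that factor through $A$ and satisfy $f(r,-s)=f(r,s)$. For $f\in V_k$ define
\begin{gather}
\Theta_k(f):=\sum_{(r,s)\in\ZZ^2}f(r,s)q^{Q(r,s)}y^r
=\sum_{(r,s)\in A}f(r,s)\,\theta_{m,r}(\tau,z)\,\theta_{k,s}(\tau,0).
\end{gather}
Poisson summation gives the well-known formula (cf.\ \S5 of \cite{EZ})
\begin{gather}
\theta_{m,r}\left(-\frac1\tau,\frac z\tau\right)=\sqrt{\frac{\tau}{2mi}}\;e\left(\frac{mz^2}\tau\right)\sum_{r'\bmod 2m}e\left(-\frac{rr'}{2m}\right)\theta_{m,r'}(\tau,z).
\end{gather}
Applying it to both factors, we see that the generators $T:=\sm1101$ and $S:=\sm0{-1}10$ of $\SL_2(\ZZ)$ act by
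\begin{gather}\label{eqn:ST}
\Theta_k(f)|T=\Theta_k(e(Q)f),\qquad \Theta_k(f)|S=\Theta_k(\hat f),
\end{gather}
where
\begin{gather}\label{eqn:hat}
\hat f(x'):=\frac1\kappa\sum_{x\in A}f(x)e(-B(x,x')),\qquad \kappa:=2i\sqrt{mk}.
\end{gather}
Both $e(Q)f$ and $\hat f$ lie in $V_k$, so $\Theta_k(V_k)$ is stable under $\SL_2(\ZZ)$.

The $\theta_{m,r}$ transform under $\Gamma(4m)$ with the usual multiplier system of weight $\frac12$, namely that of $\sum_j q^{j^2}$. So if $\xi\in J_{1,m}(N)$ then the $h_r$ in (\ref{eqn:thetadec}) are modular forms of weight $\frac12$ for $\Gamma_0(N)\cap\Gamma(4m)$, and the $h_r(4m\tau)$ are modular forms of weight $\frac12$ for $\Gamma_1(16m^2N)$. Such forms are described by Theorem A of \cite{SS}.

\begin{thm}[Serre--Stark]\label{thm:SS}
Let $L$ be a positive multiple of $4$. Every holomorphic modular form of weight $\frac12$ for $\Gamma_1(L)$ is a finite linear combination of series $\sum_{j\in\ZZ}\psi(j)q^{tj^2}$, where $t$ is a positive integer and $\psi$ is an even Dirichlet character.
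\end{thm}

\begin{lem}\label{lem:theta}
Let $\xi\in J_{1,m}(N)$. Then $\xi=\sum_{k\in K}\Theta_k(f_k)$ for some finite set $K$ of positive integers in distinct square classes, and some $f_k\in V_k$. We have
\begin{gather}\label{eqn:coeff}
2f_k(r,s)=\text{the coefficient of $q^{\frac{r^2}{4m}+\frac{s^2}{4k}}y^r$ in $\xi$}\qquad(s\neq0).
\end{gather}
Each map $\Theta_k$ is injective, and each $\Theta_k(f_k)$ is invariant under $\Gamma_0(N)$.
\end{lem}
\begin{proof}
By Theorem \ref{thm:SS} the $h_r$ are linear combinations of finitely many series $\sum_j\psi(j)q^{tj^2/4m}$. Group these according to the square class of $mt$. In each class that occurs, choose $k$ so divisible that for every $(t,\psi)$ in the group we have $k=mt\ell^2$ with $\ell$ a multiple of the modulus of $\psi$. The substitution $s=t\ell j$ turns the corresponding series into $\sum_s\alpha(s)q^{s^2/4k}$, where $\alpha(s)=\psi(s/t\ell)$ if $t\ell\mid s$ and $\alpha(s)=0$ otherwise. The function $\alpha$ is even and has period $2k$. Inserting these expressions into (\ref{eqn:thetadec}) gives the decomposition.

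If $k,k'\in K$ and $s^2/4k=s'^2/4k'\neq0$ then $k'=k$ and $s'=\pm s$. This proves (\ref{eqn:coeff}), for any sum of the form $\sum_{k\in K}\Theta_k(f_k)$. Every class in $A$ has a representative with $s\neq0$, so such a sum determines the $f_k$. Thus the $\Theta_k$ are injective and the sum of the spaces $\Theta_k(V_k)$, for $k\in K$, is direct. These spaces are stable under $\SL_2(\ZZ)$, so each summand of $\xi$ inherits its invariance.
\end{proof}

\subsection{Discriminants}\label{sec:disc}

The following lemma is the main step. We write $\supp f$ for the set of $x\in\ZZ^2$ with $f(x)\ne0$.

\begin{lem}\label{lem:gauss}
Suppose that $f\in V_k$ is not zero and that $\Theta_k(f)$ is invariant under $\Gamma_0(N)$. Let $\Delta$ be the discriminant of $\QQ(\sqrt{-mk})$.
\begin{itemize}
\item[\rm(i)] We have $Q(x)\in\ZZ$ for $x\in\supp f$, and $NQ(x')\in\ZZ$ for $x'\in\supp\hat f$.
\item[\rm(ii)] The least common denominator $D$ of the numbers $B(x,x')$, for $x\in\supp f$ and $x'\in\supp\hat f$, is divisible by $\Delta$.
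\end{itemize}
\end{lem}
\begin{proof}
Since $\Theta_k$ is injective, (\ref{eqn:ST}) defines a right action of $\SL_2(\ZZ)$ on $V_k$, with $f|T=e(Q)f$ and $f|S=\hat f$. The group $\Gamma_0(N)$ fixes $f$ and contains $T$ and $ST^NS^{-1}$. Hence $f|T=f$ and $\hat f|T^N=\hat f$, which is (i).

For (ii) set $M:=4mkND$. Let $b$ be any integer that is coprime to $M$ and congruent to $1$ modulo $D$, and choose $a$ with $ab\equiv1\bmod M$. Then
\begin{gather}\label{eqn:word}
ST^bST^aS^{-1}=\begin{pmatrix}a&-1\\1-ab&b\end{pmatrix}\in\Gamma_0(N),
\qquad\text{so}\qquad \hat f=\hat f|T^bST^a.
\end{gather}
Put $\kappa_b:=\sum_{u\in A}e(bQ(u))$. For $w\in A$ the substitution $u\mapsto u+aw$ shows that
\begin{gather}
\sum_{u\in A}e\big(bQ(u)-B(u,w)\big)=\kappa_b\,e(-aQ(w)).
\end{gather}
As $f\neq0$ we may choose $x'\in\supp\hat f$. Evaluating the second identity of (\ref{eqn:word}) at $x'$ we find
\begin{align*}
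\hat f(x')
&=\frac{e(aQ(x'))}{\kappa^2}\sum_{x\in A}f(x)\sum_{u\in A}e\big(bQ(u)-B(u,x+x')\big)\\
&=\frac{\kappa_b}{\kappa^2}\sum_{x\in A}f(x)\,e\big(-aQ(x)-aB(x,x')\big)
=\frac{\kappa_b}{\kappa}\,\hat f(x').
\end{align*}
The last step holds because $a\equiv1\bmod D$, so that $Q(x)$ and $(a-1)B(x,x')$ are both integers for $x\in\supp f$.

Thus $\kappa_b=\kappa$ for all $b$ under consideration. In particular $\kappa=\kappa_1$ lies in $\QQ(e(\frac1M))$, and $\kappa_b$ is its image under the automorphism $e(\frac1M)\mapsto e(\frac bM)$. These automorphisms make up the Galois group of $\QQ(e(\frac1M))$ over $\QQ(e(\frac1D))$. So $\QQ(\sqrt\Delta)=\QQ(\kappa)$ is contained in $\QQ(e(\frac1D))$. The conductor of $\QQ(\sqrt\Delta)$ is $|\Delta|$, so $\Delta\mid D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Decompose $\xi$ as in Lemma \ref{lem:theta}. Some $f_k$ is not zero, so (\ref{eqn:coeff}) provides a non-zero coefficient $c(n,r)$ with $r^2<4mn$. Any such coefficient arises from a non-zero $f=f_k$, and then $r^2-4mn=-ms^2/k$ for some $s\neq0$. So $\Delta$ is the discriminant of $\QQ(\sqrt{-mk})$, and Lemma \ref{lem:gauss} applies.

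Let $p\mid\Delta$ and set $\delta:=v_p(\Delta)$. Thus $\delta=1$ if $p$ is odd, and $\delta\in\{2,3\}$ if $p=2$. By Lemma \ref{lem:gauss}(ii) there are $x=(r,s)\in\supp f$ and $x'=(r',s')\in\supp\hat f$ such that $\beta:=B(x,x')$ satisfies $v_p(\beta)\leq-\delta$. (From here on $r$ and $s$ denote the coordinates of this $x$.) The two-square identity reads
\begin{gather}\label{eqn:twosq}
4Q(x)Q(x')=\beta^2+\frac{(rs'-r's)^2}{4mk}=\beta^2-\Delta\rho^2
\end{gather}
for some $\rho\in\QQ$. If $\delta$ is odd then $\beta^2$ and $\Delta\rho^2$ have different valuations, so the right hand side has valuation at most $2v_p(\beta)$. If $\delta=2$ then the valuations may agree, but in that case $\Delta\rho^2/\beta^2\equiv\Delta/4\equiv3\bmod 4$. So for $\delta=2$ the right hand side has valuation at most $2v_p(\beta)+1$. Therefore $v_p(Q(x)Q(x'))$ is at most $-2$, $-5$ or $-8$, according as $\delta$ is $1$, $2$ or $3$. Since $Q(x)$ is an integer we obtain
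\begin{gather}\label{eqn:val}
v_p(Q(x'))\leq1-3\delta.
\end{gather}
But $NQ(x')$ is an integer, so (\ref{eqn:disc}) follows.

Finally, suppose that $p\nmid m$. Then $v_p(r'^2/4m)\geq-v_p(4)>1-3\delta$, so $v_p(Q(x'))=v_p(s'^2/4k)$. This has the parity of $v_p(mk)$, which is that of $\delta$. As $1-3\delta$ has the opposite parity, the inequality (\ref{eqn:val}) is strict, and hence so is (\ref{eqn:disc}).
\end{proof}

\subsection{Proof of the Main Result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\xi\in J_{1,m}(N)$ is not zero, and take $n$, $r$ and $\Delta$ as in Theorem \ref{thm:disc}. Then $h_r\neq0$. Invariance under $-I$ gives $h_{-r}=-h_r$, so $r\not\equiv-r\bmod 2m$. That is, $m\nmid r$. Since $r^2-4mn$ is a discriminant and $\Delta$ is the associated fundamental discriminant, we also have
\begin{gather}\label{eqn:cong}
r^2\equiv\Delta j^2\bmod 4m
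\end{gather}
for some integer $j$. By (\ref{eqn:disc}) and (U1), neither $8$ nor any prime greater than $3$ divides $\Delta$. So $\Delta$ is $-3$ or $-4$.

If $\Delta=-3$ then Theorem \ref{thm:disc} gives $9\mid N$, and it gives $3\mid m$ because $27\nmid N$. So $m\mid30$ by (U2). The congruence $r^2+3j^2\equiv0$ forces $2\mid r$ when it holds modulo $8$, forces $3\mid r$ when it holds modulo $3$, and forces $5\mid r$ when it holds modulo $5$. So (\ref{eqn:cong}) implies $m\mid r$, a contradiction.

If $\Delta=-4$ then Theorem \ref{thm:disc} gives $32\mid N$, so $m\mid12$ by (U3). The congruence $r^2+4j^2\equiv0$ forces $2\mid r$ when it holds modulo $4$, forces $4\mid r$ when it holds modulo $16$, and forces $3\mid r$ when it holds modulo $3$. Again (\ref{eqn:cong}) implies $m\mid r$, a contradiction.

Hence $J_{1,m}(N)=\{0\}$. The assertion about $\phi^X_g$ follows, as explained in \S\ref{sec:um}.
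\end{proof}

The argument also shows where the exceptions come from. For $m=9$ and $N\mid36$ we must have $\Delta=-3$, but (\ref{eqn:cong}) now gives only $3\mid r$. So the $h_r$ of a form in $J_{1,9}(36)$ vanish unless $r\equiv\pm3,\pm6\bmod18$. The non-zero forms $\xi^{(9)}_{3A}$ and $\xi^{(9)}_{6A}$ exhibited in \S1 of \cite{CDH} have exactly these components.

\appendix

\section{Levels}\label{sec:levels}

Table \ref{tab:levels} condenses Appendix A of \cite{CDH}. For each $X$ and each $g\in G^X$, the level $N_g$ divides one of the numbers in the corresponding row. The groups attached to $D_{16}E_8$ and $D_{24}$ are trivial, and contribute only the level $1$. The class 2A of $D_{12}^2$ is listed in \cite{CDH} with the symbol $n_g|h_g=2|2$ and with level $2$. We enter $n_gh_g=4$, which covers both values.

\begin{table}[ht]
\centering
\caption{Indexes and levels in umbral moonshine}\label{tab:levels}
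\smallskip
\begin{tabular}{cll}
\toprule
$m$ & $X$ & $N_g$ divides one of\\
\midrule
2 & $A_1^{24}$ & 11, 14, 15, 20, 23, 63, 144\\
3 & $A_2^{12}$ & 32, 44, 80, 144\\
4 & $A_3^8$ & 12, 14, 32\\
5 & $A_4^6$ & 20, 144\\
6 & $A_5^4D_4$, $D_4^6$ & 15, 24, 36\\
7 & $A_6^4$ & 12, 16\\
8 & $A_7^2D_5^2$ & 8\\
9 & $A_8^3$, not exceptional & 4\\
9 & $A_8^3$, exceptional & 36\\
10 & $A_9^2D_6$, $D_6^4$ & 3, 16\\
12 & $A_{11}D_7E_6$, $E_6^4$ & 6, 32\\
13 & $A_{12}^2$ & 16\\
14 & $D_8^3$ & 2, 9\\
16 & $A_{15}D_9$ & 2\\
18 & $A_{17}E_7$, $D_{10}E_7^2$ & 2\\
22 & $D_{12}^2$ & 4\\
25 & $A_{24}$ & 4\\
30 & $D_{16}E_8$, $E_8^3$ & 2, 9\\
46 & $D_{24}$ & 1\\
\bottomrule
\end{tabular}
\end{table}

\end{document}
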